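\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Prob}[Th]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Additive decomposition of sifted sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delete from the positive integers the multiples of an infinite set of primes with counting function $x^{\theta+o(1)}$. For $\theta<1/2$ what remains is always asymptotically a sumset. This answers a question of Gy\H{o}ry, Hajdu and S\'ark\"ozy in the negative. The exponent $1/2$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Write $R\sim S$ if the sets $R$ and $S$ differ in finitely many elements. A set $R$ is \emph{totally primitive} if $R\sim A+B$ is impossible for sets $A,B$ of nonnegative integers with $|A|,|B|\ge2$. Ostmann \cite{O} conjectured that the set of primes is totally primitive; a proof is announced in \cite{OAI}. We consider the same property for the sets
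\[ R(Q)=\{n\ge1 : q\nmid n \text{ for all } q\in Q\}, \]
where $Q$ is a set of primes.

If $Q$ is regularly distributed, with relative density strictly between $0$ and $1$, then by the work of Elsholtz \cite{E06} and Elsholtz and Harper \cite{EH} both summands of a decomposition would have $x^{1/2+o(1)}$ elements up to $x$. Gy\H{o}ry, Hajdu and S\'ark\"ozy \cite{GHS} studied the two extreme cases. They proved total primitivity when very few primes lie outside $Q$. At the other end, a finite $Q$ gives a periodic set, which is a sumset, and they asked (in a different notation) whether $R(Q)$ is totally primitive for every infinite $Q$.

We show that it is not, and we find the exponent of growth below which it never is. Throughout, $X(x)$ denotes the number of elements of a set $X$ in $[0,x]$.

\begin{Th}\label{sum}
Let $Q$ be a set of primes such that
\begin{equation}\label{hyp}
\sum_{q\in Q}\sqrt{\frac{\log q}{q}}<\infty .
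\end{equation}
There are infinite sets $A,B$ of positive integers, with $B(x)\ll\log x$, such that $A+B$ is contained in $R(Q)$ and contains all but finitely many of its elements.
\end{Th}

Condition \eqref{hyp} holds whenever $Q(x)\ll x^\theta$ with $\theta<1/2$. Here $1/2$ cannot be increased.

\begin{Th}\label{prim}
Let $1/2<\theta<1$. Put each prime $p$ into $Q$ independently with probability $p^{\theta-1}$. Almost surely
\begin{equation}\label{size}
Q(x)=(1+o(1))\frac{x^\theta}{\theta\log x}
\end{equation}
and $R(Q)$ is totally primitive.
\end{Th}

Wirsing \cite{W} proved that almost all sets of positive integers are totally primitive, and Bienvenu \cite{B} proved this for random perturbations of the primes and of the sums of two squares. In Theorem \ref{prim} only the sifting primes are random, and the resulting set is a multiplicative semigroup of positive density.

One half of the proof needs no randomness. It shows that a summand as thin as the one in Theorem \ref{sum} cannot occur for any $Q$ of this size.

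\begin{Th}\label{thin}
Let $Q$ satisfy \eqref{size} with $1/2<\theta<1$, and put $c=(2\theta-1)/4$. If $A,B$ are sets of nonnegative integers with $|A|,|B|\ge2$ and $R(Q)\sim A+B$, then $\min(A(x),B(x))>x^c$ for infinitely many integers $x$.
\end{Th}

From now on $R=R(Q)$. In all three theorems $\sum_{q\in Q}1/q$ converges, so $R$ has the positive density $\prod_{q\in Q}(1-1/q)$.

\section{Two inequalities}

We use the large sieve in its two usual forms; see Montgomery \cite{M}. For a set $X\subset[0,x]$ of integers, $x\ge1$, we have
\begin{equation}\label{ls1}
\sum_{d\le\sqrt x}\ \sum_{\substack{1\le h\le d\\ (h,d)=1}}\Bigl|\sum_{n\in X}e^{2\pi i hn/d}\Bigr|^2\ll x|X| .
\end{equation}
If $X$ misses $\nu(p)$ residue classes modulo each prime $p\le\sqrt x$, then
\begin{equation}\label{ls2}
|X|\sum_{p\le \sqrt x}\frac{\nu(p)}{p}\ll x .
\end{equation}

The second inequality is a standard bound of Chernoff type.

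\begin{Lemma}\label{tail}
Let $X_1,X_2,\ldots$ be a finite or infinite sequence of random variables with values in $[0,L]$. Suppose that $\E(X_i\mid X_1,\ldots,X_{i-1})\le\mu_i$, where the $\mu_i$ are constants with $\sum\mu_i\le\mu$. Then for $t>0$
\[ \Pr\Bigl(\sum X_i>2\mu+tL\Bigr)\le e^{-t}. \]
\end{Lemma}

\begin{proof}
As $e^u\le1+2u$ on $[0,1]$, we have $\E\exp(\sum X_i/L)\le e^{2\mu/L}$. Apply Markov's inequality.
\end{proof}

\section{The plan}

For Theorem \ref{sum} only $B$ has to be found, since we can then take
\begin{equation}\label{defA}
A=\{a\ge1 : a+B\subset R\}.
\end{equation}
We put one random element into $B$ from each large dyadic interval. A number $n\in R$ then has about $\log n$ attempts $n=(n-b)+b$ at a representation. If each fails with a small probability, and the failures are nearly independent, only finitely many $n$ will be missed.

If $B$ occupies the set $V$ modulo a prime $q\in Q$, then $q$ ruins the attempt exactly when $b\in V+n$. So $B$ cannot be allowed to fill all residue classes. We prescribe a set $W_q$ of residues and confine all late elements of $B$ to it. The device of prescribing residues for more and more primes as the construction proceeds is due to Ruzsa \cite{R}, who used it to decompose the signed primes under the prime-tuple hypothesis. Here there is no cancellation, and $n$ must be represented by numbers smaller than itself.

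An element not yet confined is ruined by $q$ with probability about $|V|/q$. A confined one is ruined with probability at least $1/|W_q|$ if $n$ is unfavourable. Both quantities have to be summable over $Q$, and this is the source of the exponent $1/2$.

Above this exponent the same two requirements conflict, which gives Theorem \ref{thin}. If both summands are large, we find subsets of them with at most $\sqrt z$ elements whose sums have, altogether, $z^{1-o(1)}$ prime factors near $z$. None of these primes can belong to $Q$. There are too few such pairs of subsets for this to happen to a random $Q$.

\section{Compatible sets of residues}

For a prime $q$ put
\[ \eps_q=\sqrt{\frac{\log q}{q}},\qquad w_q=\bigl\lceil\sqrt{q\log q}\,\bigr\rceil , \]
so that
\begin{equation}\label{w}
w_q/q\le2\eps_q,\qquad (\log q)/w_q\le\eps_q .
\end{equation}

\begin{Def}
Let $W,F\subset\Z_q$. We call $W$ \emph{compatible} with $F$ if
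\[ \bigl|W\cap\bigl((W\cup F)+n\bigr)\bigr|\le20\log q \]
for every nonzero $n\in\Z_q$.
\end{Def}

This is a quantitative relative of the prime-compatible pairs of \cite{R}. The set $F$ will consist of the residues of the early elements of $B$.

\begin{Lemma}\label{local}
Let $q$ be a sufficiently large prime, $F\subset\Z_q$ and $|F|\le w_q$. A uniformly chosen set $W\subset\Z_q$ of $w_q$ elements is compatible with $F$ with probability at least $1-1/q$.
\end{Lemma}

\begin{proof}
Write $w=w_q$ and draw the elements $u_1,\ldots,u_w$ of $W$ one by one. Fix $n\ne0$. Mark $u_i$ if $u_i\in F+n$, or if $u_i=u_h\pm n$ for some $h<i$. Given the earlier elements, this has probability at most $3w/(q-w)$. For large $q$ we have $3w^2/(q-w)\le4\log q$. By Lemma \ref{tail}, more than $10\log q$ elements are marked with probability at most $q^{-2}$.

If $u\in W$ and $u-n\in W\cup F$, then $u$ or $u-n$ is a marked element of $W$. So the number of such $u$ is at most twice the number of marks. Now sum the exceptional probabilities over $n$.
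\end{proof}

\section{The construction}

In this section we prove Theorem \ref{sum}. The letter $q$ denotes elements of $Q$, and implied constants depend only on $Q$.

The function $(\log x)/x$ decreases for $x\ge3$. Hence for $3\le y\le x$ we have $(Q(x)-Q(y))\sqrt{(\log x)/x}\le\sum_{q>y}\eps_q$. From this, from $1/q\ll\eps_q/\sqrt q$ and from \eqref{hyp} we get
\begin{equation}\label{few}
Q(x)=o\bigl(\sqrt{x/\log x}\,\bigr),\qquad \sum_{q>y}\frac1q\ll y^{-1/2}\quad(y\ge1).
\end{equation}
Put $\delta=2^{-70}$. Fix $K$ so large that Lemma \ref{local} applies for $q>K$ and
\[ \sum_{q>K}\eps_q<\delta . \]

Call $q$ \emph{active} at step $j$ if $j>w_q$, and let $M_j$ be the product of the primes active at step $j$. They are less than the solution $x$ of $x\log x=j^2$, so $\log M_j\le Q(x)\log x=o(j)$ by \eqref{few}. We can therefore fix $j_0$ such that for all $j\ge j_0$ every $q\le K$ is active, and
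\[ T_j:=\lfloor2^j/M_j\rfloor\ge2^{0.98j}. \]
Only steps $j\ge j_0$ will be used.

For $q\le K$ let $W_q=\{0\}$. For $q>K$ we shall choose a set $W_q\subset\Z_q$ of $w_q$ elements. The element $b_j$ of $B$ will be taken from
\[ S_j=\{b : 2^j<b\le2^j+M_jT_j,\ \ b\bmod q\in W_q\text{ for all $q$ active at step $j$}\}. \]
This is a disjoint union of arithmetic progressions of difference $M_j$ and length $T_j$. For a uniformly chosen $b\in S_j$, the residue modulo an active $q$ is uniform on $W_q$. Modulo an inactive $q$, each residue has probability at most $1/q+1/T_j$.

The last bound is too weak for the largest primes, and we treat them separately. Let $a$ be a positive integer.

--- The set $W_q$, where $q>K$, \emph{spoils} $a$ if $q>\sqrt a$ and $-a\bmod q\in W_q$.

--- An element $b\in S_j$ \emph{spoils} $a$ if $q\mid a+b$ for some $q>\sqrt a$ which is inactive at step $j$.

\noindent For $a\le2^j$ we have $a+b\le 2^{j+2}$, and $Q(2^{j+2})/T_j\ll2^{-j/3}$. So for a uniformly chosen $b\in S_j$
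\begin{equation}\label{spoil}
\Pr(b\text{ spoils }a)\le\sum_{q>\sqrt a,\ w_q\ge j}\frac1q+O(2^{-j/3})\qquad(a\le2^j).
\end{equation}

Given a constant $C$, call a choice of $W_q$ or of $b$ \emph{mild} if it spoils at most $Ch^{5/6}$ integers in $[1,h]$, for every $h\ge1$.

\begin{Lemma}\label{mild}
For a suitable $C$, depending only on $Q$, at least half of the $w_q$-element subsets of $\Z_q$ are mild for each $q>K$. Also, whatever the sets $W_q$ are, at least half of the elements of each $S_j$ are mild.
\end{Lemma}

\begin{proof}
We claim that a uniform choice spoils on average $O(h^{4/5})$ integers up to $h$. For $W_q$ the average is at most
\[ \min(h,q^2)\,w_q/q\ll\min(h,q^2)\,q^{-2/5}\le h^{4/5}. \]
An element $b\in S_j$ spoils a given $a\le2^j$ with probability $O(a^{-1/4})$, by \eqref{spoil} and \eqref{few}. In an interval $(y,2y]$ with $y\ge2^j$, every $b\in S_j$ spoils at most
\[ \sum_{\sqrt y<q\le4y}\Bigl(\frac yq+1\Bigr)\ll y^{3/4} \]
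integers. The claim follows.

By Markov's inequality, more than $(C/2)2^{5i/6}$ integers up to $2^i$ are spoiled with probability $O(2^{-i/30}/C)$. For large $C$ the sum of these probabilities over $i\ge0$ is less than $1/2$. Outside these events the choice is mild.
\end{proof}

We now make the random choices. First choose the sets $W_q$, $q>K$, independently, each uniformly among the mild sets. Given these, choose the numbers $b_j$, $j\ge j_0$, independently, each uniformly from the set $S_j'$ of mild elements of $S_j$. By Lemma \ref{mild}, the restriction to mild choices at most doubles the probability of any event concerning a single choice. Put $B=\{b_j:j\ge j_0\}$ and define $A$ by \eqref{defA}. An integer is \emph{spoiled} if some $W_q$ or some $b_j$ spoils it.

For $q>K$ let
\[ F_q=\{b_j\bmod q : j_0\le j\le w_q\},\qquad V_q=W_q\cup F_q . \]
All residues of $B$ lie in $V_q$, and $|V_q|\le2w_q$. The prime $q$ is inactive at the steps occurring in $F_q$, so $F_q$ is independent of $W_q$. By Lemma \ref{local}, $W_q$ fails to be compatible with $F_q$ with probability at most $2/q\le 2\eps_q$. Hence
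\begin{equation}\label{comp}
\Pr(W_q\text{ is compatible with }F_q\text{ for all }q>K)\ge1-2\delta>0 .
\end{equation}

To represent a large number $n$ we use the steps in
\[ J_n=\{j : n^{0.9}\le2^j<n/2\}. \]
We have $|J_n|\ge0.1\log_2n-2$. For $j\in J_n$ we have $T_j\ge n^{0.88}$ and $n-S_j\subset[1,n]$.

\begin{Lemma}\label{prog}
Almost surely the following holds for all large $n$ and all $j\in J_n$. Every arithmetic progression in $[1,n]$ of difference $M_j$ and length $T_j$ contains at most $17\delta T_j$ spoiled integers.
\end{Lemma}

\begin{proof}
Fix such a progression, and put $T=T_j$, $L=Cn^{5/6}$, $t=(\log n)^2$. A single choice spoils at most $L$ of its terms.

The set $W_q$ spoils on average at most $2Tw_q/q$ terms. By \eqref{w}, the sum of these averages is at most $4\delta T$.

Next condition on all the sets $W_q$. If $l>2j$, then $n\le2^l$, so \eqref{spoil} applies to $b_l$, with an additional factor $2$. A prime $q$ is inactive at no more than $w_q$ steps, and at none if $q\le K$. So the average numbers of terms spoiled by the $b_l$, $l>2j$, add up to at most
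\[ 2T\Bigl(\sum_{q>K}\frac{w_q}{q}+o(1)\Bigr)\le(4\delta+o(1))T . \]
The $b_l$ with $l\le2j$ spoil at most $2jL$ terms together.

Apply Lemma \ref{tail} to the sets $W_q$, and then to the $b_l$ with $l>2j$. With probability at least $1-2e^{-t}$ the number of spoiled terms is at most
\[ (16\delta+o(1))T+(2t+2j)L\le17\delta T \]
for large $n$. There are $O(n\log n)$ progressions to consider for each $n$, so the Borel--Cantelli lemma applies.
\end{proof}

Let $G_n$ be the event that
\[ |\{b\in S_j' : n-b\notin A\}|\le2^{-63}|S_j'|\quad\text{for all }j\in J_n . \]
We claim that if the events in \eqref{comp} and in Lemma \ref{prog} occur, then $G_n$ occurs for every large $n\in R$.

Take $j\in J_n$ and $b\in S_j$ with $n-b\notin A$. Then $q\mid n-b+b_l$ for some $q$ and $l$. We have $q>K$, since a prime $q\le K$ divides $b$ and $b_l$ but not $n$. Thus $b\bmod q\in V_q+n$, and at least one of the following cases holds.

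(i) $q$ is active at step $j$. As $q\nmid n$, compatibility shows that this prime accounts for a proportion at most $20(\log q)/w_q\le20\eps_q$ of $S_j$.

(ii) $q$ is inactive at step $j$ and $q\le\sqrt n$. As $q\le T_j$, this prime accounts for a proportion at most $2|V_q|/q\le8\eps_q$.

(iii) $q>\sqrt n$. Then $n-b$ is spoiled: by $W_q$ if $q$ is active at step $l$, and by $b_l$ otherwise. By Lemma \ref{prog}, all these primes together account for a proportion at most $17\delta$.

So there are at most $45\delta|S_j|\le90\delta|S_j'|<2^{-63}|S_j'|$ such $b$, as claimed.

It remains to deal with the dependence between the attempts. Suppose that $n\in R$ is large and $n\notin A+B$. For every $j\in J_n$ there is an index $f(j)$ such that $n-b_j+b_{f(j)}\notin R$, and clearly $f(j)\ne j$. Join $j$ to $f(j)$ whenever $f(j)\in J_n$. No subgraph of this graph has more edges than vertices, so it can be coloured with three colours. The largest colour class is a set $I\subset J_n$ such that $|I|\ge|J_n|/3$ and $f(j)\notin I$ for $j\in I$. Therefore, for all $j\in I$,
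\[ b_j\in D_j:=\{b\in S_j' : n-b+b_l\notin R\text{ for some }l\notin I\}. \]
If $G_n$ occurs, then also $|D_j|\le2^{-63}|S_j'|$ for all $j\in I$.

Now fix a set $I$, and condition on all the $W_q$ and on the $b_l$ with $l\notin I$. This determines the sets $D_j$, while the $b_j$, $j\in I$, remain independent and uniform on $S_j'$. So the probability that $b_j\in D_j$ and $|D_j|\le2^{-63}|S_j'|$ for all $j\in I$ is at most $2^{-63|I|}$. Summing over the possible sets $I$ we obtain
\[ \Pr(G_n\text{ occurs and }n\notin A+B)\le2^{|J_n|}\,2^{-21|J_n|}\ll n^{-2}. \]

By the Borel--Cantelli lemma, \eqref{comp} and the claim, with positive probability all large elements of $R$ lie in $A+B$. The inclusion $A+B\subset R$ holds by definition. Finally $B(x)\ll\log x$ and $R$ has positive density, so $A$ is infinite. Theorem \ref{sum} is proved.

\section{Thin summands}

Here we prove Theorem \ref{thin}. We begin by combining the large sieve with Gallagher's larger sieve \cite{G}, as Elsholtz \cite{E01} did for the primes.

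Let $R$ and $A+B$ agree above the integer $n_0$. Since $R$ has positive density,
\begin{equation}\label{product}
A(x)B(x)\gg x
\end{equation}
for large $x$. Suppose that $\min(A(x),B(x))\le x^c$ for all large integers $x$. The maximum is then $\gg x^{1-c}$. As $c<1/4$ and counting functions grow by steps of $1$, the minimum is eventually always attained by the same set. So we may assume that
\[ B(x)\le x^c,\qquad A(x)\gg x^{1-c} \]
for all large $x$.

For $q\in Q$ let $\nu(q)$ be the number of residue classes modulo $q$ that meet $B$. The elements of $A$ above $n_0$ miss $\nu(q)$ classes. Let $z$ be large and $Q_z=Q\cap(z/2,z]$. By \eqref{size}, $|Q_z|\gg z^\theta/\log z$ and $\sum_{q\in Q_z}\log q\le z$. Applying \eqref{ls2} to $A\cap(n_0,z^2]$ we get $\sum_{q\in Q_z}\nu(q)\ll z^{1+2c}$. Since $2\theta-1-2c=2c$, the Cauchy--Schwarz inequality gives, for large $z$,
\begin{equation}\label{recip}
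\sum_{q\in Q_z}\frac1{\nu(q)}\ge\frac{|Q_z|^2}{\sum_{q\in Q_z}\nu(q)}\ge z^c .
\end{equation}

We use \eqref{recip} twice. First let $x=\exp(z^c)$ and $k=B(x)$. At least $k^2/\nu(q)$ ordered pairs from $B\cap[0,x]$ are congruent modulo $q$. Weighting by $\log q$ and separating the pairs of equal elements, we find
\[ k^2z^c\log(z/2)\le k^2\sum_{q\in Q_z}\frac{\log q}{\nu(q)}\le kz+k^2\log x=kz+k^2z^c . \]
Hence $k\le z$. In other words, for all large $x$
\begin{equation}\label{polylog}
B(x)\le(\log x)^{1/c}.
\end{equation}

Now let $x=\exp(z^2)$. As $|B|\ge2$, for large $z$ we have $\nu(q)\ge2$ for all $q\in Q_z$. Start with the set $B\cap[0,x]$ and go through the primes $q\in Q_z$. Among the $\nu(q)$ classes that meet $B$, select a class $v_q$ containing the largest number of the remaining elements, and delete these elements. Let $v_q'$ be any other class that meets $B$. By \eqref{recip} and \eqref{polylog}, the number of elements left at the end is at most
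\[ B(x)\prod_{q\in Q_z}\Bigl(1-\frac1{\nu(q)}\Bigr)\le z^{2/c}\exp(-z^c)<1 . \]

Consider the positive integers $n\le x$ satisfying
\begin{equation}\label{class}
n\equiv v_q-v_q'\pmod q\quad\text{for all }q\in Q_z .
\end{equation}
Suppose that such an $n$ equals $a+b$, with $a\in A$, $b\in B$. Then $b\equiv v_q\pmod q$ for some $q\in Q_z$. Hence $q\mid a+b'$ for an element $b'\in B$ of the class $v_q'$, which forces $a\le n_0$. So at most $(n_0+1)z^{2/c}$ solutions of \eqref{class} lie in $A+B$.

Far more of them lie in $R$. Fix $K$ with $\sum_{q\in Q,\,q>K}1/q<1/2$, and let $z>2K$. Add to \eqref{class} the conditions $n\equiv1\pmod q$ for $q\in Q$, $q\le K$. The solutions form a progression of difference $O(e^z)$, hence of length $T=x^{1-o(1)}$. All the prescribed residues are nonzero, and every other $q\in Q$ up to $x$ divides at most $T/q+1$ terms. So at least $T/2-Q(x)=x^{1-o(1)}$ terms belong to $R$. This contradicts $R\sim A+B$ and proves Theorem \ref{thin}.

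\section{Thick summands}

\begin{Lemma}\label{cover}
Let $Q$ satisfy \eqref{size} with $1/2<\theta<1$, let $R\sim A+B$ with sets $A,B$ of nonnegative integers, and fix an integer $m\ge1$. Suppose that $z$ is sufficiently large, $x=z^{2m}$ and $A(x),B(x)\ge z$. Then there are sets $A'\subset A\cap[0,x]$ and $B'\subset B\cap[0,x]$, of at most $\sqrt z$ elements each, such that at least $z/(\log z)^{2m+3}$ primes in $(z/2,z]$ divide some positive element of $A'+B'$.
\end{Lemma}

\begin{proof}
Implied constants may depend on $Q,A,B$ and $m$. Choose $a\in A\cap[0,x]$ and $b\in B\cap[0,x]$ uniformly and independently. There are $N=A(x)B(x)$ pairs, and $N\gg x$ as in \eqref{product}. For a prime $p\in(z/2,z]$ and $r\in\Z_p$ put
\[ \alpha_p(r)=\Pr(a\equiv r),\qquad\beta_p(r)=\Pr(-b\equiv r), \]
\[ \gamma_p=\Pr(p\mid a+b)=\sum_r\alpha_p(r)\beta_p(r). \]

A positive integer not exceeding $2x$ has at most $2m$ prime factors in $(z/2,z]$. Applying this to the difference of two independent copies of $a$ we get
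\[ \sum_p\sum_r\alpha_p(r)^2\le2m+z/A(x)\le2m+1, \]
and likewise for $\beta_p$. The interval $(z/2,z]$ contains at least $z/(3\log z)$ primes outside $Q$. Hence among these there is a set $P$, $|P|\ge z/(6\log z)$, such that
\begin{equation}\label{flat}
\sum_r\bigl(\alpha_p(r)^2+\beta_p(r)^2\bigr)\le\lambda:=(24m+12)\frac{\log z}{z}\qquad(p\in P).
\end{equation}

We first show that
\begin{equation}\label{Delta}
\Delta:=\sum_{p\in P}\gamma_p\gg(\log z)^{-2m-1}.
\end{equation}
Let $d$ run over the products of $m$ distinct primes from $P$. These are at most $z^m=\sqrt x$, and their number is $D\gg(z/\log z)^m$. Put
\[ H(n)=\sum_d\ \sum_{\substack{1\le h\le d\\(h,d)=1}}e^{2\pi ihn/d}=\sum_d\prod_{p\mid d}c_p(n), \]
where $c_p(n)=p-1$ if $p\mid n$, and $c_p(n)=-1$ otherwise. If no prime of $P$ divides $n$, then $H(n)=(-1)^mD$. For every $0<n\le2x$ we have
\[ |H(n)|\le\Bigl(\sum_{p\in P}|c_p(n)|\Bigr)^m\le\bigl((2m+1)z\bigr)^m . \]
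Finally $0\le H(0)\le x$, while $\Pr(a+b=0)\le1/N\ll1/x$. It follows that
\[ \E H(a+b)=(-1)^mD+O(\Delta z^m+1). \]
On the other hand, \eqref{ls1} and the Cauchy--Schwarz inequality give $|\E H(a+b)|\ll x/\sqrt N$. Consequently
\[ \Delta\gg Dz^{-m}\gg(\log z)^{-m}\qquad\text{or}\qquad N\ll x^2/D^2\ll x(\log z)^{2m}. \]

The first alternative implies \eqref{Delta}. In the second, take $p\in P$. Since $p\notin Q$, the numbers $pr$ with $r\in R$ belong to $R$. They exceed $z/2$, so they belong to $A+B$. Thus
\[ \gamma_p\ge R(x/p)/N\gg z^{-1}(\log z)^{-2m}, \]
and summation over $P$ gives \eqref{Delta} again.

Now put $k=\lfloor\lambda^{-1/2}\rfloor\le\sqrt z$, and take independent copies $a_1,\ldots,a_k$ of $a$ and $b_1,\ldots,b_k$ of $b$. For $p\in P$ let $X_p$ be the number of pairs $(i,j)$ with $p\mid a_i+b_j$. By \eqref{flat}, all values of $\alpha_p$ and $\beta_p$ are at most $1/k$, and $\E X_p=k^2\gamma_p\le1$. Classifying two pairs $(i,j)$, $(i',j')$ by the indices they share, we obtain
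\[ \E X_p^2\le k^2\gamma_p\bigl(1+k\max\alpha_p+k\max\beta_p+k^2\gamma_p\bigr)\le4k^2\gamma_p . \]
By the second moment inequality, $\Pr(X_p>0)\ge k^2\gamma_p/4$. So the expected number of $p\in P$ with $X_p>0$ is at least
\[ k^2\Delta/4\gg z/(\log z)^{2m+2}. \]
The outcomes in which some $a_i+b_j$ is zero contribute at most $zk^2/N\ll1$ to this expectation. Hence some other outcome gives the required sets $A'=\{a_1,\ldots,a_k\}$ and $B'=\{b_1,\ldots,b_k\}$.
\end{proof}

We can now prove Theorem \ref{prim}. Formula \eqref{size} holds almost surely, by the prime number theorem and the strong law of large numbers.

For integers $m\ge1$ and $z\ge2$, call a pair of sets $A',B'\subset[0,z^{2m}]$ of integers \emph{$(m,z)$-rich} if $|A'|,|B'|\le\sqrt z$ and at least $z/(\log z)^{2m+3}$ primes in $(z/2,z]$ divide some positive element of $A'+B'$. This notion does not involve $Q$. For fixed $m$ there are at most $\exp(O(\sqrt z\log z))$ rich pairs. For each of them, the probability that none of these primes lies in $Q$ is at most
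\[ \exp\bigl(-z^\theta/(\log z)^{2m+3}\bigr). \]
As $\theta>1/2$, the product of the two bounds is summable over $z$. So almost surely, for every $m$ and all sufficiently large $z$, every $(m,z)$-rich pair has a positive sum divisible by a prime of $Q\cap(z/2,z]$.

Fix a set $Q$ that has this property and satisfies \eqref{size}. Suppose that $R\sim A+B$ with $|A|,|B|\ge2$. Take $m>1/c$. If $y$ is one of the large integers supplied by Theorem \ref{thin} and $z=\lceil y^{1/(2m)}\rceil$, then
\[ \min\bigl(A(z^{2m}),B(z^{2m})\bigr)>y^c\ge z . \]
By Lemma \ref{cover}, there is an $(m,z)$-rich pair with $A'\subset A$, $B'\subset B$. Hence $A+B$ has an element greater than $z/2$ which is not in $R$. As $z$ can be arbitrarily large, this is a contradiction, and Theorem \ref{prim} follows.

\section{Remarks}

Our theorems determine the exponent below which every $Q$ gives a decomposable set. They do not decide what happens for each individual $Q$ above it. Randomness was needed only in the last step, to exclude two large summands.

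\begin{Prob}
Is $R(Q)$ totally primitive for every $Q$ that satisfies \eqref{size} with $1/2<\theta<1$?
\end{Prob}

The squarefree numbers arise from sifting by the moduli $p^2$, whose exponent of growth is exactly $1/2$. With $u_p$ prescribed residues modulo $p^2$, our construction would require both $\sum1/u_p$ and $\sum u_p/p^2$ to converge. This is impossible, since $1/u_p+u_p/p^2\ge2/p$. The proof of Theorem \ref{thin} does not reach this case either.

\begin{Prob}
Is the set of positive squarefree integers totally primitive?
\end{Prob}

\begin{thebibliography}{99}

\bibitem{B} P.-Y. Bienvenu, \emph{Metric decomposability theorems on sets of integers}, arXiv:2204.11773.

\bibitem{E01} C. Elsholtz, \emph{The inverse Goldbach problem}, Mathematika \textbf{48} (2001), 151--158.

\bibitem{E06} C. Elsholtz, \emph{Additive decomposability of multiplicatively defined sets}, Funct. Approx. Comment. Math. \textbf{35} (2006), 61--77.

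\bibitem{EH} C. Elsholtz and A. J. Harper, \emph{Additive decompositions of sets with restricted prime factors}, Trans. Amer. Math. Soc. \textbf{367} (2015), 7403--7427.

\bibitem{G} P. X. Gallagher, \emph{A larger sieve}, Acta Arith. \textbf{18} (1971), 77--81.

\bibitem{GHS} K. Gy\H{o}ry, L. Hajdu and A. S\'ark\"ozy, \emph{On additive and multiplicative decompositions of sets of integers composed from a given set of primes, I (Additive decompositions)}, Acta Arith. \textbf{202} (2022), 29--42.

\bibitem{M} H. L. Montgomery, \emph{The analytic principle of the large sieve}, Bull. Amer. Math. Soc. \textbf{84} (1978), 547--567.

\bibitem{OAI} OpenAI, \emph{The additive indecomposability of the primes}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{O} H.-H. Ostmann, \emph{Additive Zahlentheorie I}, Springer, Berlin, 1956.

\bibitem{R} I. Z. Ruzsa, \emph{Additive decomposition of signed primes}, arXiv:2204.14013.

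\bibitem{W} E. Wirsing, \emph{Ein metrischer Satz \"uber Mengen ganzer Zahlen}, Arch. Math. \textbf{4} (1953), 392--398.

\end{thebibliography}

\end{document}
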